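\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of Mantel's theorem for large-distance graphs in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{large-distance graph} of a measurable set $A\subset\R^2$ joins two
points of $A$ when they are more than $2$ apart. Dole\v{z}al, Hladk\'y,
Kol\'a\v{r}, Mitsis, Pelekis and Vlas\'ak proved that if this graph has no
triangle, then its vertex set has measure at most $2\pi$ and its edge set has
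measure at most $\pi^2$, and they determined the extremal sets. We give a short
proof of the whole statement by comparing lengths of horizontal sections. It
needs no symmetrization, no variational argument and no differentiation. Their
sharp isodiametric inequality in an annulus is reproved along the way.
\end{abstract}

\section{Prologue, related work and main results}

We start from two classical facts, one about graphs and one about area. The
Lebesgue measure on $\R^d$ is written $\lambda_d$.

\begin{theorem}[Mantel \cite{Mantel}]
A triangle-free graph on $n$ vertices has at most $n^2/4$ edges.
\end{theorem}

\begin{theorem}[Isodiametric inequality, see {\cite[Theorem~11.2.1]{BZ}}]
\label{thm:iso}
A measurable set $X\subset\R^2$ with $\diam(X)\le2$ has $\lambda_2(X)\le\pi$.
If equality holds, then $X$ differs from a unit disk by a nullset.
\end{theorem}

This paper concerns a result in which the two meet. Theorem~\ref{thm:iso} is
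the only geometric fact that our proof of it takes from the literature.

\subsection{Large-distance graphs}

Extremal problems for graphs on measure spaces were studied by
Bollob\'as~\cite{Bollobas}, among others. The following Euclidean instance is
due to Dole\v{z}al, Hladk\'y, Kol\'a\v{r}, Mitsis, Pelekis and
Vlas\'ak~\cite{DHKMPV}. Throughout, $D(p,r)$ is the closed disk with centre $p$
and radius $r$, and $t_+=\max\{t,0\}$.

\begin{definition}[Large-distance graphs]
For a measurable set $A\subset\R^2$, the graph $\G_A$ has vertex set $A$, and
$p,q\in A$ are adjacent when $\norm{p-q}>2$. Its edges are measured by
\[
 e(\G_A)=\tfrac12\,\lambda_4\bigl(\{(p,q)\in A\times A:\ \norm{p-q}>2\}\bigr).
\]
The graph is \emph{$K_3$-free} if no three of its vertices are pairwise adjacent.
\end{definition}

Theorem~\ref{thm:iso} bounds the area of $A$ when $\G_A$ has no edge. The main
result of~\cite{DHKMPV} treats the next case.

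\begin{theorem}[\cite{DHKMPV}]\label{thm:main}
If $A\subset\R^2$ is measurable and $\G_A$ is $K_3$-free, then
\[
 \lambda_2(A)\le2\pi\qquad\text{and}\qquad e(\G_A)\le\pi^2 .
\]
If $\lambda_2(A)=2\pi$, then $A$ differs by a nullset from a union of two unit
disks with disjoint interiors. If $e(\G_A)=\pi^2$, then the same holds, and the
distance between the two disks is at least $2$.
\end{theorem}

Two unit disks placed far apart attain both bounds. The area problem was raised
by Pelekis~\cite{Pelekis}, who proved the bound $2\pi$ when $\diam(A)\ge4$.
(The arXiv version of~\cite{Pelekis} also states it for smaller diameters, but
uses without proof that the maximal area increases with the diameter.) The only
complete proof we know is that of~\cite{DHKMPV}. It covers $A$ by a lens and by
two sets of diameter at most $2$, each lying in an annulus, and then has two
long steps. The first finds the largest such subset of an annulus: a maximizer
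is obtained by compactness, and its shape is determined by circular
symmetrization, a series of perturbations and Steiner symmetrization. The second
differentiates the resulting explicit bound and shows that it increases with
$\diam(A)$.

We keep the covering from~\cite{DHKMPV} and replace both steps. For $R\ge2$ and
$y\in[-1,1]$ put
\[
 c(y)=2\sqrt{1-y^2}\qquad\text{and}\qquad w(y)=\sqrt{R^2-y^2}-\sqrt{4-y^2}.
\]
These are the lengths of the sections at height $y$ of the disk $D(0,1)$ and of
the right half of the annulus $\{z:\ 2\le\norm z\le R\}$. In particular,
$\int_{-1}^1c\,dy=\pi$.

\begin{theorem}[Isodiametric inequality in an annulus]\label{thm:annulus}
Let $R\ge2$. Every measurable set $B\subset\{z\in\R^2:\ 2\le\norm z\le R\}$
with $\diam(B)\le2$ satisfies
\[
 \lambda_2(B)\le\int_{-1}^1\min\{c,w\}\,dy .
\]
\end{theorem}

For $2\sqrt2\le R\le4$ this is the sharp inequality of~\cite{DHKMPV}, written
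as an integral. We prove it by pairing the sections at heights $y$ and $-y$.
Such a pairing is a known route to the planar isodiametric inequality; see, for
instance, the solution in~\cite{Putnam} of a Putnam problem from 1967. We add
two observations. After a suitable rotation about the centre of the annulus, the
pairing gives the sharp bound there too. And the integral need not be
evaluated, because the pointwise inequality $c+w\le R$ already accounts for the
area of the lens. For the edge bound we follow the familiar proof of Mantel's
theorem which uses that neighbourhoods are independent sets (see~\cite{AZ}).

\subsection{Organisation of the paper}

Section~\ref{sec:main} derives Theorem~\ref{thm:main} from
Theorem~\ref{thm:annulus}, and Section~\ref{sec:annulus} proves the latter.
These two sections are the entire proof. The remarks in
Section~\ref{sec:remarks} recover the explicit formula of~\cite{DHKMPV} and
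answer a question from that paper about annuli in higher dimension.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The set $A$ is bounded, since an unbounded set contains three pairwise adjacent
points. Its closure $F$ is therefore compact, and $\G_F$ is $K_3$-free because
adjacency is an open condition. Hence, for each $p\in F$, the neighbourhood
$N(p)=F\setminus D(p,2)$ has diameter at most $2$.

\paragraph{The area.}
Let $R=\diam(F)$. If $R\le2$, then $\lambda_2(A)\le\pi$ by
Theorem~\ref{thm:iso}. So let $R>2$, and choose $p,q\in F$ with $\norm{p-q}=R$.
Then
\begin{equation}\label{eq:cover}
 A\subset N(p)\cup N(q)\cup L,\qquad\text{where } L=D(p,2)\cap D(q,2).
\end{equation}
Take coordinates with $p=(0,0)$ and $q=(R,0)$. The section of the lens $L$ at
height $t\in[-2,2]$ has length $(2\sqrt{4-t^2}-R)_+$, and the substitution
$t=2y$ gives
\begin{equation}\label{eq:lens}
 \tfrac12\lambda_2(L)=\int_{-1}^1(2c-R)_+\,dy .
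\end{equation}
Since $c(y)=\sqrt{4-4y^2}\le\sqrt{4-y^2}$, we have
\begin{equation}\label{eq:key}
 c(y)+w(y)\le\sqrt{R^2-y^2}\le R .
\end{equation}
The set $N(p)$ lies in the annulus with centre $p$ and radii $2$ and $R$. By
Theorem~\ref{thm:annulus}, \eqref{eq:key} and~\eqref{eq:lens},
\begin{equation}\label{eq:half}
\begin{split}
 \lambda_2(N(p))\le\int_{-1}^1\min\{c,w\}\,dy
 &\le\int_{-1}^1\min\{c,R-c\}\,dy\\
 &=\int_{-1}^1\bigl(c-(2c-R)_+\bigr)\,dy=\pi-\tfrac12\lambda_2(L).
\end{split}
\end{equation}
The same bound holds for $N(q)$, so \eqref{eq:cover} gives
$\lambda_2(A)\le2\pi$.

If $R<4$, then $w(y)<R-c(y)<c(y)$ for all small $y\ne0$, and the second
inequality in~\eqref{eq:half} is strict. Thus $\lambda_2(A)=2\pi$ forces
$R\ge4$. Then $L$ is a nullset and $\lambda_2(N(p))=\lambda_2(N(q))=\pi$. By
Theorem~\ref{thm:iso}, the sets $N(p)$ and $N(q)$ differ by nullsets from unit
disks $U_1$ and $U_2$. These disks cover almost all of $A$, which has area
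$2\pi$. So their interiors are disjoint, and $A=U_1\cup U_2$ up to a nullset.

\paragraph{The edges.}
Every neighbourhood has area at most $\pi$ by Theorem~\ref{thm:iso}. Therefore
\[
 e(\G_A)=\frac12\int_A\lambda_2\bigl(A\cap N(z)\bigr)\,dz
 \le\frac\pi2\,\lambda_2(A)\le\pi^2 .
\]
If $e(\G_A)=\pi^2$, then $\lambda_2(A)=2\pi$, so $A=U_1\cup U_2$ up to a
nullset, as above. Neither disk contains an edge, so almost every pair in
$U_1\times U_2$ must be at distance greater than $2$. By continuity,
$\dist(U_1,U_2)\ge2$. \qed

\section{Proof of Theorem~\ref{thm:annulus}}\label{sec:annulus}

We may assume that $B$ is nonempty and, by taking its closure, compact. Its
convex hull $K$ is compact and has diameter at most $2$. When $B$ is rotated
about the origin, it stays in the annulus, and the sum of the largest and the
smallest $y$-coordinate on $K$ varies continuously. A half-turn reverses the
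sign of this sum, so some rotation makes it zero. We may thus assume that $K$
projects onto an interval $[-b,b]$ of the $y$-axis, where $b\le1$. For
$y\in[-1,1]$ let $\ell(y)=\lambda_1(\{x:\ (x,y)\in B\})$. We bound
$\ell(y)+\ell(-y)$ in two ways.

If $|y|\le b$, then the sections of $K$ at heights $y$ and $-y$ are nonempty
intervals $[s,t]$ and $[s',t']$. As $\diam(K)\le2$, both $t-s'$ and $t'-s$ are
at most $\sqrt{4-(2y)^2}=c(y)$. Hence
\begin{equation}\label{eq:first}
 \ell(y)+\ell(-y)\le(t-s)+(t'-s')\le2c(y).
\end{equation}
If $b<|y|\le1$, then $\ell(y)+\ell(-y)=0\le2c(y)$ as well.

Every $(x,y)\in B$ satisfies $|x|\ge\sqrt{4-y^2}\ge\sqrt3$. Since
$2\sqrt3>2$, the sign of $x$ is constant on $B$. So $B$ lies in the right half
or in the left half of the annulus, and
\begin{equation}\label{eq:second}
 \ell(y)+\ell(-y)\le2w(y).
\end{equation}
By Fubini's theorem, \eqref{eq:first} and~\eqref{eq:second},
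\[
 \lambda_2(B)=\int_{-1}^1\frac{\ell(y)+\ell(-y)}2\,dy
 \le\int_{-1}^1\min\{c,w\}\,dy .
\]
This proves Theorem~\ref{thm:annulus}, and with it
Theorem~\ref{thm:main}. \qed

\section{Concluding remarks}\label{sec:remarks}

Nothing in this section is needed for Theorem~\ref{thm:main}. We fix
$R\in(2,4]$.

\subsection{The explicit bound and its sharpness}\label{sec:sharp}

As in~\cite{DHKMPV}, put $Q=8(R^2+2)$ and $a=\sqrt{R^2(16-R^2)/Q}$, so that
\[
 R^2-a^2=\frac{9R^4}Q,\qquad 4-a^2=\frac{(R^2+8)^2}Q,\qquad
 1-a^2=\frac{(R^2-4)^2}Q .
\]
These identities show that $a\le1$ and $w(a)=c(a)$. On $[0,1]$ the function $w$
increases and $c$ decreases. Thus
\[
 \int_{-1}^1\min\{c,w\}\,dy=2\int_0^aw\,dy+2\int_a^1c\,dy
 =R^2\arcsin\frac aR-4\arcsin\frac a2+2\arccos a ,
\]
where the algebraic terms $aw(a)$ and $-ac(a)$ have cancelled. This is the
formula of~\cite{DHKMPV}.

Their extremal set can be checked in the same way. The function
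$\sqrt{4-y^2}+\sqrt{1-y^2}$ decreases with $|y|$, the function
$\sqrt{R^2-y^2}-\sqrt{1-y^2}$ increases with $|y|$, and they take a common value
$m$ at $|y|=a$. So for each $|y|\le1$ one of the intervals
\[
 \Bigl[m-\sqrt{1-y^2},\ m+\sqrt{1-y^2}\Bigr]\qquad\text{and}\qquad
 \Bigl[\sqrt{4-y^2},\ \sqrt{R^2-y^2}\Bigr]
\]
contains the other. The intersection of the annulus with $D((m,0),1)$ therefore
has sections of length $\min\{c,w\}$, and attains the bound.

\subsection{Annuli in higher dimension}

Section~5.2 of~\cite{DHKMPV} asks for the sharp form of
Theorem~\ref{thm:annulus} in $\R^d$, and suggests using symmetrization. If our
rotation is replaced by the standard spherical symmetrization, the two bounds on
sections give the answer. We use the isoperimetric inequality of L\'evy and
Schmidt (see~\cite[Theorem~2.1]{FLM}): if a nonempty closed subset of the unit
sphere $S^{d-1}$ has the measure of a cap of angular radius $\alpha$, then its
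open $\varepsilon$-neighbourhood has at least the measure of a cap of angular
radius $\min\{\alpha+\varepsilon,\pi\}$.

\begin{proposition}
Let $d\ge2$, and let $B\subset\{z\in\R^d:\ 2\le\norm z\le R\}$ be compact with
$\diam(B)\le2$. Then
\[
 \lambda_d(B)\le\int_{\{y\in\R^{d-1}:\ \norm y\le1\}}
 \min\{c(\norm y),w(\norm y)\}\,dy ,
\]
and this bound is attained.
\end{proposition}

\begin{proof}
Let $B_r=\{u\in S^{d-1}:\ ru\in B\}$, and let $\alpha(r)$ be the angular radius
of a cap with the same measure as $B_r$. With $e_1$ the first coordinate
vector, the set
\[
 B^*=\{ru:\ 2\le r\le R,\ u\in S^{d-1},\ \angle(u,e_1)<\alpha(r)\}
\]
has the same volume as $B$. Suppose that $\alpha(r),\alpha(s)>0$, and let
$\theta$ be the largest angle between a point of $B_r$ and a point of $B_s$.
Then $\theta<\pi$, as $r+s>2$. The open $(\pi-\theta)$-neighbourhood of $B_r$
misses $-B_s$, so the isoperimetric inequality gives
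$\alpha(r)+\pi-\theta\le\pi-\alpha(s)$. Points of $B^*$ of norms $r$ and $s$
thus form an angle less than $\alpha(r)+\alpha(s)\le\theta$. It follows that
$\diam(B^*)\le2$.

Write points as $(x,y)\in\R\times\R^{d-1}$. If $(x,y)$ and $(x',y)$ lie in
$B^*$, then so does $(x',-y)$, whence $(x-x')^2+4\norm y^2\le4$. So
$\norm y\le1$ on $B^*$, and the section of $B^*$ over $y$ has length at most
$c(\norm y)$. It also has length at most $w(\norm y)$, because the sign of $x$
is constant on $B^*$, as in Section~\ref{sec:annulus}. Integration gives the
bound. By Section~\ref{sec:sharp}, it is attained by the intersection of the
annulus with the unit ball centred at $me_1$.
\end{proof}

We make no claim about the analogue of Theorem~\ref{thm:main} for $d\ge3$. The
substitution in~\eqref{eq:lens} then contributes a factor $2^{d-1}$ in place of
$2$, and the pointwise comparison in~\eqref{eq:half} no longer accounts for the
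whole lens.

\end{document}
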